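# A character formula for Jordan blocks: unipotent elements on exterior powers and tilting modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be algebraically closed of odd characteristic $p$. We decompose every exterior and symmetric power of every representation of a cyclic $p$-group over $k$. We deduce a formula for the full Jordan form of a unipotent element of any order on any tilting module of $GL_d$, $SL_d$, $Sp_d$ or $SO_d$. The block multiplicities are explicit linear combinations of character values at explicit elements of finite order in the complex group. We also obtain a Molien formula for all cyclic $p$-groups.

## 1. Introduction and results

Testerman and Zalesski begin with a contrast. Weight multiplicities determine the eigenspaces of a semisimple element, but nothing comparable is available for the fixed space, minimal polynomial or, "in the best case", the Jordan block structure of a unipotent element. We give such a formula for tilting modules of classical groups.

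The obstacle is an old problem: decompose $\Lambda^r(J_n)$, where $J_n$ is a unipotent Jordan block. The best previous results known to me are these.

* Almkvist and Fossum [AF] solved the case of order $p$, that is, $n\le p$. Hughes and Kemper [HK] gave a corresponding Molien formula.
* Bryant and Johnson [BJ1], building on work of Kouwenhoven, determined the Adams operations of degree prime to $p$. This settles $r<p$.
* Symonds [Sy] reduced symmetric powers to exterior powers; see also [BJ2].
* Himstedt and Symonds [HS] solved the problem for $p=2$.
* Suprunenko [Su] determined the *largest* Jordan block in irreducible representations of classical groups for odd $p$.

To my knowledge the general problem has remained open for every odd prime, although I could not search the recent literature. Theorems A and B solve it.

### The recursion

For a power $q$ of $p$, let $C_q=\langle u\rangle$ be cyclic of order $q$. Its Green ring $R_q$ has basis $J_1,\dots,J_q$, with operations $\oplus$ and $\otimes$. Inflation embeds $R_{q/p}$ in $R_q$. Define the Adams operations by
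$$\sum_{r\ge1}\psi^r(V)t^r=-t\,\frac{d}{dt}\log\sum_{r\ge0}[\Lambda^rV](-t)^r. \tag{1}$$
By Newton's identities, they determine the exterior powers.

Throughout, $P$ is a power of $p$, and we write
$$q=pP,\qquad n=aP+b\quad(0\le a<p,\ 0\le b\le P),\qquad \delta=J_q-J_{q-1}.$$
For $1\le m<p$ and $0\le c\le p$ put
$$m*c=\{\,|m-c|+2i-1:\ 1\le i\le\min(m,c,p-m,p-c)\,\}.$$
All quantities indexed by a block size $n\le0$ are zero.

**Theorem A.** *For $s\ge1$ and $1\le m<p$, define $f_m^s(n)\in R_q$ by $f_1^0(n)=J_n$, $f^s_m(1)=m$ and, for $P<n\le q$,*
$$f^s_m(n)=\delta^a\!\!\sum_{l\in m*(a+1)}\!\! f^s_l(b)+\delta^{a+1}\!\sum_{l\in m*a}\! f^s_l(P-b)+p\,\delta^{m-1}f_1^{s-1}\big(n-(p-m)P\big). \tag{2}$$
*Then $\psi^{p^s}(J_n)=f_1^s(n)$.*

For example, when $p=3$ we get $\psi^3(J_6)=3J_8-3J_6$ and $\psi^3(J_7)=4J_7-4J_6+3J_1$. These give $\Lambda^3J_6=J_8+2J_6$ and $\Lambda^3J_7=3J_9+J_7+J_1$.

### The character formula

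Let $\zeta=e^{\pi i/p}$. Let $\Xi_e$ be the set of the $p^e$ sequences $\xi=(\xi_0,\dots,\xi_{e-1})$ with
$$\xi_i\in\{\zeta,\zeta^2,\dots,\zeta^{p-1}\}\cup\{\xi_{i-1}^p\},\qquad \xi_{-1}=1.$$
Regard multisets of nonzero complex numbers as elements of the group ring $\mathbb Q[\mathbb C^\times]$, with basis $\langle z\rangle$. Define linear maps by $\langle z\rangle^{(p)}=\langle z^p\rangle$ and $\operatorname{Root}\langle z\rangle=\sum_{y^p=z}\langle y\rangle$.

Fix $\xi$. Set $N(1)=E(1)=\langle1\rangle$ and $G_m(1)=m\langle1\rangle$. For $P=p^i<n\le pP$, put $\sigma=\langle\xi_i^p\rangle$ and $[c]=\sum_{j=0}^{c-1}\langle\xi_i^{c-1-2j}\rangle$, and define
$$\begin{aligned}
N(n)&=[a+1]N(b)+[a]N(P-b),\\
G_m(n)&=\sigma^a\!\!\sum_{l\in m*(a+1)}\!\!G_l(b)+\sigma^{a+1}\!\sum_{l\in m*a}\!G_l(P-b)+p\,\sigma^{m-1}E\big(n-(p-m)P\big),\\
E(n)&=N(n)+\tfrac1p\operatorname{Root}\big(G_1(n)-N(n)^{(p)}\big).
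\end{aligned} \tag{3}$$
Let $\varphi_\xi(J_n)$ be the sum of the members of $N(n)$, and extend $\varphi_\xi$ linearly. Put
$$w_j(\xi)=\varphi_\xi(J_j-J_{j-1}),\qquad c_\xi=\Big(\sum_{j=1}^{p^e}w_j(\xi)^2\Big)^{-1}.$$

**Theorem B.** *Let $\xi\in\Xi_e$.*

1. *For $n\le p^e$, $E(n)$ is a multiset of $n$ roots of unity, and*
$$\sum_r\varphi_\xi(\Lambda^rJ_n)t^r=\prod_{z\in E(n)}(1+zt).$$
2. *Let $G$ be $GL_d$, $SL_d$, $Sp_d$ or $SO_d$. Let $u\in G(k)$ satisfy $u^{p^e}=1$ and have blocks of sizes $n_1,n_2,\dots$ on the natural module. There is a semisimple $g_\xi\in G(\mathbb C)$ with eigenvalues $E(n_1)+E(n_2)+\cdots$ such that, for every tilting module $T$ and $1\le j\le p^e$,*
$$\#\{\text{Jordan blocks of $u$ on $T$ of size}\ge j\}=\sum_{\xi\in\Xi_e}c_\xi\,w_j(\xi)\,\operatorname{ch}T(g_\xi). \tag{4}$$

*The eigenvalues determine the class of $g_\xi$, except possibly when $G=SO_d$ and all $n_i$ are even. In that case $u$ lies in a Levi subgroup $GL_{d/2}$, and $g_\xi$ is computed in that subgroup.*

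Section 7 treats symmetric powers, invariants and irreducible modules. Formula (4) takes the character of $T$ as input, just as in the semisimple case. I do not treat arbitrary irreducible modules, spin modules or exceptional groups.

**Method.** We semisimplify the exterior algebra with respect to the subgroup of order $p$ and compute the resulting Hopf algebra. This loses information, which we recover by retaining negligible morphisms to first order. The use of semisimplification and alternating powers follows Ostrik [O] and Coulembier–Etingof–Ostrik [CEO]. Working modulo induced modules and then restricting follows [Sy, HS].

## 2. Preliminaries

Call a combination of the $J_{pj}$ *induced*. Let $\operatorname{Res}$ denote restriction to the subgroup of index $p$. For $0\le n_0\le p$,
$$\operatorname{Res}J_{pn_1+n_0}=(p-n_0)J_{n_1}+n_0J_{n_1+1}. \tag{5}$$
Taking $n_0=0$ gives the following.

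**Lemma 1.** *An induced element with zero restriction is zero.*

### Semisimplification

We use the standard facts below; see [O].

The negligible morphisms of $\operatorname{Rep}C_q$ form a tensor ideal. Between indecomposables, every morphism is negligible except the isomorphisms of $J_n$ with $p\nmid n$. The quotient $\overline{\operatorname{Rep}}\,C_q$ is a semisimple symmetric tensor category with simple objects $\bar J_n$, $p\nmid n$.

For $q=p$ this category is $\mathrm{Ver}$, with simple objects $L_1=\mathbf 1,\dots,L_{p-1}$. Put $L_j=0$ for $j\le0$ and $j=p$.

**(V1)** We have $L_m\otimes L_c=\bigoplus_{l\in m*c}L_l$. Thus $\mathrm{Ver}$ is $\mathbb Z/2$-graded, with $L_l$ of *parity* $l-1$.

**(V2)** The object $\Pi=L_{p-1}$ has $\Pi^2=\mathbf 1$ and symmetry $-1$, and $\Pi\otimes L_m=L_{p-m}$. Hence, for $j<p$, we have $\Lambda^jL_m=0$ if $j>m$ and $S^jL_m=0$ if $j>p-m$. Also $\Lambda^mL_m=\mathbf1$ and $S^{p-m}L_m=\Pi^{m-1}$.

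**(V3)** Restriction to a unipotent element identifies $\mathrm{Ver}$ with the category of tilting $SL_2$-modules modulo maps factoring through sums of $T(i)$, $i\ge p-1$. These $T(i)$ restrict to projective $C_p$-modules.

We write $\mathrm{Ver}\boxtimes\operatorname{Rep}C$ for the category of objects of $\mathrm{Ver}$ with an action of $C$.

### Alternating powers

For $Y\in\mathrm{Ver}\boxtimes\operatorname{Rep}C$, let $A^r(Y)$ be the image of the antisymmetrizer on $Y^{\otimes r}$. For an ordinary module this is $\Lambda^rY$. Define $\psi^r(Y)$ by (1), with $A^r$ in place of $\Lambda^r$, in the split Grothendieck ring.

All Hopf algebras below are graded, connected, of finite length, and commutative and cocommutative with the Koszul sign rule.

The sum $A(Y)=\bigoplus A^r(Y)$ is the image of the canonical map from the tensor algebra to the shuffle algebra. It is therefore the unique Hopf algebra that is generated by $Y$, placed in an odd degree, and has no other primitives. Consequently $A(Y\oplus Y')=A(Y)\otimes A(Y')$, and $\psi^r$ is additive.

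For $Y\in\mathrm{Ver}$, let $\ell(Y)$ be the largest $r$ with $A^r(Y)\neq0$. It is additive, and $\ell(L_m)=m$. (For $m=p-1$, note that the antisymmetrizer on $\Pi^{\otimes p}$ is $p!=0$.) Writing $x_+=\max(x,0)$, (V1) gives
$$\ell(L_m\otimes L_c)=mc-p\,(m+c-p)_+. \tag{6}$$

If $Y$ has no summand $\Pi$, then $A(Y)$ is both the free commutative algebra and the cofree cocommutative coalgebra on $Y$, with the sign rule. Indeed, for $Y=L_m$ with $m\le p-2$, all three already vanish in degree $m+1<p$.

## 3. Adams operations of degree divisible by $p$

Let $C$ be a cyclic $p$-group and fix $\mathfrak p\in\mathrm{Ver}\boxtimes\operatorname{Rep}C$. Let $\mathcal D(\mathfrak p)$ be the category of pairs
$$(M,\theta),\qquad M\in\mathrm{Ver}\boxtimes\overline{\operatorname{Rep}}\,C,\quad \theta:\bar{\mathfrak p}\otimes M\to M.$$
On tensor products, $\theta$ acts by the Leibniz rule. This is an abelian category of finite-length objects with an exact tensor product.

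Let $K^0\subset K_0(\mathcal D(\mathfrak p))$ be the subring spanned by objects with $\theta=0$. An element of $K^0$ is determined by its *underlying class*, obtained by forgetting $\theta$.

A morphism $\theta:\mathfrak p\otimes Y\to Y$ in $\mathrm{Ver}\boxtimes\operatorname{Rep}C$ extends to a derivation of $A(Y)$. The objects $\overline{A^r(Y)}$ then define $\psi^r(Y)\in K_0(\mathcal D(\mathfrak p))$.

**Lemma 2.** *If $p\mid r$, then $\psi^r(Y)\in K^0$.*

*Proof.* We use the Koszul and de Rham differentials together, as in [FLS]. Let $S^j_{\rm tr}(Y)$ be the image of the symmetrizer on $Y^{\otimes j}$.

The algebra $A(Y)\otimes S_{\rm tr}(Y)$ has odd derivations $d$ and $\kappa$. The map $d$ sends the generators of the first factor identically to those of the second, and $\kappa$ does the reverse. Let $d_\theta,\kappa_\theta$ be the analogous derivations, with coefficients in $\mathfrak p$, which also apply $\theta$ to the generator moved. Checking on generators shows that $d,\kappa$ commute with $\theta$ and that, in total degree $r$,
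$$d^2=\kappa^2=0,\quad d\kappa+\kappa d=r,\quad \kappa\kappa_\theta+\kappa_\theta\kappa=0,$$
$$\kappa d_\theta+d_\theta\kappa=\theta=d\kappa_\theta+\kappa_\theta d.$$
These identities survive semisimplification. Put $U^j=\overline{A^{r-j}(Y)\otimes S^j_{\rm tr}(Y)}$, and
$$\alpha(t)=\sum_i[\overline{A^iY}](-t)^i,\qquad \beta(t)=\sum_j[\overline{S^j_{\rm tr}Y}]t^j.$$
The complex $(U,\kappa)$ is exact if $p\nmid r$, and $\theta$ always vanishes on its homology. Hence $\alpha\beta\in K^0[[t^p]]$, with constant term $1$.

Suppose $p\mid r$, and let $Z^j=\ker(\kappa|U^j)$. Modulo the subgroup $K^0$, we have $[U^j]\equiv[Z^j]+[Z^{j-1}]$. Both $d$ and $\kappa_\theta$ preserve $Z$, so $\theta$ vanishes on the cohomology of $(Z,d)$. Thus $\sum(-1)^j[Z^j]\equiv0$, and therefore
$$\sum_j(-1)^j(r-j)[U^j]\equiv0.$$
So the coefficients of $t\alpha'\beta$ in degrees divisible by $p$ lie in $K^0$. The same is then true of $t\alpha'/\alpha=t\alpha'\beta/(\alpha\beta)$. ∎

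**Lemma 3.** *For a $C_q$-module $V$, $s\ge1$ and $1\le m<p$, there is $f^s_m(V)\in R_q$ with*
$$\psi^{p^s}(L_m\boxtimes V)=(-\Pi)^{m-1}\boxtimes f_m^s(V).$$
*The map $f_m^s$ is additive and commutes with restriction and inflation. Also $f_1^s=\psi^{p^s}$ and $f^s_m(k)=m$.*

*Proof.* Write the left side as $\sum_iL_i\boxtimes x_i(V)$. We claim that $x_i(V)=0$ for $2\le i\le p-2$. We may assume $p\ge5$.

By (V3), $\mathfrak p=\mathfrak{sl}_2=L_3$ acts naturally on all objects of $\mathrm{Ver}$, obeying the Leibniz rule. Its action on $L_i$ is nonzero in this range, since the Casimir scalar $(i^2-1)/2$ is nonzero. Lemma 2 therefore shows that $x_i(V)$ is induced, and that it is zero if $q=1$. The claim follows from Lemma 1 by induction on $q$.

The left side has parity $m-1$, so only $\Pi^{m-1}$ can occur.

It remains to compute $f_m^s(k)$. The characters $L_2\mapsto z+z^{-1}$, for $z=\zeta,\dots,\zeta^{p-1}$, separate $K_0(\mathrm{Ver})$ and send $-\Pi$ to $z^p$. By (V3) they send $\psi^{p^s}(L_m)$ to $\sum_{j=0}^{m-1}z^{p^s(m-1-2j)}=mz^{p(m-1)}$. Thus $f_m^s(k)=m$. ∎

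From now on, $f_m^s(n)$ means $f_m^s(J_n)$. To prove Theorem A we must show that these elements satisfy (2).

## 4. The basic Hopf algebra

Let $\Phi:\mathrm{Ver}\boxtimes\operatorname{Rep}C_p\to\mathrm{Ver}$ be the symmetric monoidal functor $X\boxtimes V\mapsto X\otimes\bar V$. It is not exact, and it does not commute with $A$. The next result computes the discrepancy.

**Proposition 4.** *For $1\le m<p$ and $1\le c\le p$, there is an isomorphism of Hopf algebras*
$$\Phi A(L_m\boxtimes J_c)\cong A(L_m\otimes L_c)\otimes A(L_{m+c-p}),$$
*where the two factors are generated in degrees $1$ and $p$ respectively. In particular, the component of degree $r$ has parity $r(m+c)$.*

*Proof.* Call the left side $H$. Then $H_1=L_m\otimes L_c$. The algebra $A(L_m\boxtimes J_c)$ has top degree $mc$, with the unit object as its top component. So $H$ also has top degree $mc$.

**Step 1: the shape of $H$.** The Hopf subalgebra generated by $H_1$ maps onto $A(H_1)$. By the Milnor–Moore freeness theorem, a Hopf subalgebra or quotient is a tensor factor of the underlying graded object. (Its proof uses only that subobjects split, so it applies in $\mathrm{Ver}$.) If $m+c\le p$, then (6) and comparison of top degrees give $H=A(H_1)$.

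Assume now that $m+c>p$. Then $H_1$ has no summand $\Pi$, since $L_c\not\cong L_{p-m}$. The universal properties give Hopf maps $A(H_1)\to H\to A(H_1)$ whose composite is the identity. Hence $H=A(H_1)\otimes K$ for a Hopf algebra $K$ with $K_1=0$. By (6), $K$ has top degree $p(m+c-p)<p^2$.

In any $A(Y)$, the composite $A^r\to A^i\otimes A^{r-i}\to A^r$ is $\binom ri$. This identity passes to $H$ and $K$. So $K$ has generators and primitives only in degrees that are powers of $p$, hence only in degree $p$. Therefore
$$K=A(K_p),\qquad \ell(K_p)=m+c-p,\qquad K_p\cong\operatorname{coker}(H_1^{\otimes p}\to H_p).$$
By additivity of $\ell$, it suffices to show that this cokernel maps onto $L_{m+c-p}$.

**Step 2: a summand in degree $p$.** We recall the standard structure of the hook block of polynomial functors of degree $p$. For $1\le j\le p$, let $\nabla_j$ and $F_j$ be the costandard and simple functors of highest weight $(j,1^{p-j})$. Then $F_p$ is the Frobenius twist. With $\nabla_0=F_0=0$, there are exact sequences
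$$0\to\nabla_j\to S^j\otimes\Lambda^{p-j}\to\nabla_{j+1}\to0,\qquad 0\to F_j\to\nabla_j\to F_{j-1}\to0. \tag{7}$$
For $1\le j<p$, the functor $S^j\otimes\Lambda^{p-j}$ is the projective cover of $F_j$. The projective indecomposables in the principal block of the symmetric group $\mathfrak S_p$ are
$$Q_j=\operatorname{Ind}_{\mathfrak S_j\times\mathfrak S_{p-j}}^{\mathfrak S_p}(\mathrm{sgn}\boxtimes1),\qquad 1\le j<p.$$

By (V2), the object $\operatorname{Hom}_{\mathfrak S_p}(Q_j,L_m^{\otimes p})=\Lambda^jL_m\otimes S^{p-j}L_m$ is $\Pi^{m-1}$ for $j=m$ and zero otherwise. So the principal block component of $L_m^{\otimes p}$ is $\Pi^{m-1}\otimes D$, where $D$ is the head of $Q_m$.

Consider the image of the antisymmetrizer on $D\otimes V^{\otimes p}$, as a functor of $V$. It is both a subfunctor and a quotient of a sum of tensor powers, and its multilinear part is the simple module $D\otimes\mathrm{sgn}$. It is therefore simple, and equals $F_m$. Thus $\Pi^{m-1}\boxtimes F_m(V)$ is a natural direct summand of $A^p(L_m\boxtimes V)$.

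The functor $V\mapsto V^{\otimes p}$ is projective. So the map from $(L_m\boxtimes V)^{\otimes p}$ to this summand factors through $\Pi^{m-1}\boxtimes(S^mV\otimes\Lambda^{p-m}V)$. For $V=J_c$, the module $S^mV$ is projective because $p-c<m<p$. Hence $\Phi$ kills this map, and $K_p$ maps onto $\Pi^{m-1}\otimes\overline{F_m(J_c)}$.

**Step 3: computing $F_m(V)$ for $V=J_c$.** Work in the stable category of $C_p$. There the Heller shift $\Omega$ satisfies $\Omega^2\cong1$, and it induces tensoring with $\Pi$ on $\mathrm{Ver}$.

For $j\le p-c$ we have $\nabla_j(V)=F_j(V)=0$. Next, $\nabla_{p-c+1}(V)=S^{p-c}V\simeq\Omega^{p-c}k$. For $p-c<j<p$, the middle term of the first sequence in (7) is projective. Hence
$$\nabla_j(V)\simeq\Omega^{j-1}k\qquad(p-c<j\le p).$$
The second sequence in (7) now shows that $\Omega^{j-1}F_j(V)$ is stably an extension of $k$ by $\Omega^{j-2}F_{j-1}(V)$. We can therefore choose actual modules
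$$0=M_{p-c}\subset M_{p-c+1}\subset\dots\subset M_p$$
with $M_j/M_{j-1}=k$ and $M_j\simeq\Omega^{j-1}F_j(V)$.

The module $M_p$ has dimension $c$ and is stably isomorphic to the Frobenius twist of $J_c$. So $M_p\cong J_c$, and its submodule $M_m$ is $J_{m+c-p}$. Thus $\Pi^{m-1}\otimes\overline{F_m(V)}=L_{m+c-p}$, as required. ∎

## 5. Semisimplification to first order

Let $\mathcal N$ be the negligible ideal of $\mathcal A=\operatorname{Rep}C_p$. Composites of two negligible morphisms span a tensor ideal $\mathcal N^2$. It contains the identity of $J_p$. It also contains the nilpotent operator on each $J_i$, which factors as $J_i\twoheadrightarrow J_{i-1}\hookrightarrow J_i$.

Grade $J_i$ in degrees $1-i,3-i,\dots,i-1$. For $i,j<p$, a composite of two homogeneous negligible maps from $J_i$ to $J_j$ has degree at least $2$. So, for $1\le a\le p-2$, the degree-one maps
$$\pi:J_{a+1}\twoheadrightarrow J_a,\qquad\iota:J_a\hookrightarrow J_{a+1}$$
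are nonzero modulo $\mathcal N^2$.

Let $\mathrm{Ver}[\eta]$ have the same objects as $\mathrm{Ver}$. Its morphisms $X\to X'$ are expressions $f+\eta h$, with $f:X\to X'$ and $h:L_2\otimes X\to X'$. They are composed and tensored using $\eta^2=0$.

**Lemma 5.** *There is a symmetric monoidal equivalence $\mathrm{Ver}[\eta]\simeq\mathcal A/\mathcal N^2$ lifting $\mathrm{Ver}=\mathcal A/\mathcal N$.*

*Proof.* By (V3), restriction of tilting $SL_2$-modules gives a symmetric monoidal section $\tau:\mathrm{Ver}\to\mathcal A/\mathcal N^2$. Send $f+\eta h$ to $\tau(f)+\tau(h)(\iota\otimes1)$, where $\iota:J_1\hookrightarrow J_2$. This is symmetric monoidal, since any term containing $\iota$ twice lies in $\mathcal N^2$. It is essentially surjective.

By duality, full faithfulness can be checked on $\operatorname{Hom}(\mathbf1,L_i)$. On both sides this is spanned by the identity for $i=1$, is spanned by $\iota$ for $i=2$, and is zero for $i>2$. ∎

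Thus $\Phi$ lifts to a symmetric monoidal functor $\widetilde\Phi$ with values in $\mathrm{Ver}[\eta]$.

Now let $M\in\mathrm{Ver}\boxtimes\operatorname{Rep}C_q$, and apply $\widetilde\Phi$ to its restriction to $\langle u^P\rangle\cong C_p$. The group $C_q$ acts on the result by functoriality. Since $u^P-1\in\mathcal N^2$, it acts through $C_P$. Write this action as
$$g\mapsto(1+\eta\,\theta(g))\rho(g).$$
Then $\rho$ makes $\Phi M$ an object of $\mathrm{Ver}\boxtimes\operatorname{Rep}C_P$, and $\theta$ is a $1$-cocycle. Equivalently, $\theta$ is an equivariant morphism
$$\theta:\mathfrak p\otimes\Phi M\to\Phi M,\qquad \mathfrak p=L_2\boxtimes I,$$
where $I$ is the augmentation ideal of $kC_P$. It obeys the Leibniz rule.

If $f+\eta h$ is equivariant, then $f$ commutes with $\theta$ up to the coboundary of $h$. For $P>1$ a coboundary factors through a free $C_P$-object, so it vanishes on semisimplification. For $P=1$ we have $I=0$. We therefore obtain an additive symmetric monoidal functor
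$$\Theta:\mathrm{Ver}\boxtimes\operatorname{Rep}C_q\to\mathcal D:=\mathcal D(\mathfrak p),\qquad M\mapsto(\overline{\Phi M},\bar\theta).$$

We compute it on $J_n=k[x]/(x^n)$, where $u=1+x$, taking $1\le b\le P$. Over $\langle u^P\rangle$,
$$J_n=\bigoplus_{i=0}^{P-1}k[x^P]x^i=J_{a+1}^{\oplus b}\oplus J_a^{\oplus(P-b)}. \tag{8}$$
Multiplication by $x$ takes each summand to the next, cyclically. These maps are identities, apart from one $\pi$ and one $\iota$. (If $b=P$, those two are replaced by $\iota\pi$.) Hence
$$\Phi J_n=(L_{a+1}\boxtimes J_b)\oplus(L_a\boxtimes J_{P-b}). \tag{9}$$
In particular $\Theta(\delta)=-\Pi$, which has $\theta=0$ by parity. Modules inflated from $C_P$ also have $\theta=0$.

**Lemma 6.** *The objects $\Theta J_n$ with $p\nmid n$ are simple and pairwise non-isomorphic, and $\Theta J_n=0$ if $p\mid n$. Thus the kernel of $R_q\to K_0(\mathcal D)$ consists of the induced elements.*

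*Proof.* By (9), only simplicity needs proof, and only when $P>1$, $1\le a\le p-2$ and $p\nmid b$. The underlying object then has two non-isomorphic simple summands. We show that $\bar\theta$ maps each nontrivially to the other.

We have $\widetilde\Phi(\pi)=\eta h$ with $h\ne0$. By (8), the component of $\theta$ from the first summand to the second is $h\boxtimes\gamma$, where $\gamma:I\otimes J_b\to J_{P-b}$ represents the extension
$$0\to J_{P-b}\to k[x]/(x^P)\to J_b\to0.$$
The middle term is free, so $\gamma$ is a stable isomorphism and $\bar\gamma\neq0$. The same argument with $\iota$ treats the other component. ∎

For any $C_P$-equivariant object $Y$ of $\mathrm{Ver}[\eta]$, we form $A(Y)$ by extending $\rho$ multiplicatively and $\theta$ as a derivation, as in Section 3.

**Proposition 7.** *Put $n'=n-(p-m)P$. There is a $C_P$-equivariant graded isomorphism*
$$\widetilde\Phi A(L_m\boxtimes J_n)\cong A(Y_1)\otimes A(Y_p),$$
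*with $Y_i$ in degree $i$. Here $Y_1=L_m\otimes\widetilde\Phi J_n$. After forgetting $\theta$, we have $Y_p\cong\Phi J_{n'}$.*

*Proof.* By (8), the left side is a tensor product of Hopf algebras $\widetilde\Phi A(L_m\boxtimes J_c)$ with $c\in\{a,a+1\}$. In each factor, degree $r$ has parity $r(m+c)$ by Proposition 4. Since $L_2$ has odd parity, the product and coproduct have no $\eta$-component.

So the left side is a Hopf algebra already defined in $\mathrm{Ver}$. By Proposition 4 it is $A(Y_1)\otimes A(Y_p)$, where $Y_i$ is its primitive part in degree $i$.

The group acts by Hopf automorphisms. Thus $\rho(g)$ is a Hopf automorphism, and $\theta(g)$ is both a derivation and a coderivation. Both preserve the primitives and are determined by their restrictions to them. This proves equivariance, and the description of $Y_1$ is immediate.

Finally, consider the functor sending $V\in\mathcal A$ to the primitives of degree $p$ in $\Phi A(L_m\boxtimes V)$. It preserves direct sums, so it is additive, and it sends $J_c$ to $L_{m+c-p}$. It kills $\pi$ and $\iota$, because distinct $L_i$ admit no nonzero maps. Applying it to (8) gives
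$$Y_p=(L_{m+a+1-p}\boxtimes J_b)\oplus(L_{m+a-p}\boxtimes J_{P-b})=\Phi J_{n'}.\qquad∎$$

## 6. Proof of Theorem A

We prove (2) for all $0\le n\le q$, by induction on $q$. When $P\mid n$, the two possible choices of $(a,b)$ give the same right side. Let $\Delta_q(n)$ be the left side of (2) minus the right side.

**Step 1: $\operatorname{Res}\Delta_q(n)=0$.** Suppose $q=p$. Then restriction is the dimension, and $\dim f_l^s(V)=l\dim V$ by Lemma 3. Taking $b=1$, the assertion is exactly (6).

Suppose $q>p$. Then $\operatorname{Res}\delta=J_P-J_{P-1}$. Applying (5) to $J_n$, $J_b$, $J_{P-b}$ and $J_{n'}$ gives
$$\operatorname{Res}\Delta_q(pn_1+n_0)=(p-n_0)\Delta_P(n_1)+n_0\Delta_P(n_1+1)=0.$$

By Lemmas 1 and 6, it remains to prove that $\Theta\Delta_q(n)=0$. Proposition 7 gives
$$(-\Pi)^{m-1}\Theta f_m^s(n)=\psi^{p^s}(Y_1)+p\,\psi^{p^{s-1}}(Y_p)\quad\text{in }K_0(\mathcal D). \tag{10}$$

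**Step 2: the first term.** By Lemma 2, $\psi^{p^s}(Y_1)$ lies in $K^0$, so it is determined by its underlying class. By (9) and (V1), the underlying object of $Y_1$ is
$$\bigoplus_{l\in m*(a+1)}L_l\boxtimes J_b\ \oplus\bigoplus_{l\in m*a}L_l\boxtimes J_{P-b}.$$
For $l\in m*c$ we have $l-1\equiv(m-1)+(c-1)\pmod2$. Lemma 3 and $\Theta\delta=-\Pi$ therefore give
$$\psi^{p^s}(Y_1)=(-\Pi)^{m-1}\,\Theta\Big(\delta^a\!\!\sum_{l\in m*(a+1)}\!\!f_l^s(b)+\delta^{a+1}\!\sum_{l\in m*a}\!f_l^s(P-b)\Big). \tag{11}$$
It now suffices to show that
$$\psi^{p^{s-1}}(Y_p)=\Theta\,\psi^{p^{s-1}}(J_{n'}). \tag{12}$$
We may assume $n'>0$. Note that $n'\le mP\le(p-1)P$.

**Step 3: the case $s\ge2$.** Apply Proposition 7 to $L_1\boxtimes J_{n'}$. There are no generators in degree $p$, so the right side of (12) is $\psi^{p^{s-1}}(\widetilde\Phi J_{n'})$. Both sides of (12) lie in $K^0$ by Lemma 2. Their underlying classes agree by Proposition 7, so they are equal.

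**Step 4: the case $s=1$.** By (10) and (11), $p[\bar Y_p]\in\Theta(R_q)$. By Lemma 6, all composition factors of $\bar Y_p$ have the form $\Theta J_j$. So $[\bar Y_p]=[\Theta M]$ for an actual module $M$ without induced summands, and $\overline{\Phi M}\cong\overline{\Phi J_{n'}}$.

If $p\mid n'$, both sides of (12) vanish. Otherwise $\overline{\Phi J_{n'}}$ has length one or two. If $M$ is a single block, (9) forces $M=J_{n'}$.

The only alternative is that $M$ is a sum of two blocks, each with simple underlying object. By (9), such objects involve only $L_1$ or $L_{p-1}$. But the two constituents of $\overline{\Phi J_{n'}}$ involve consecutive $L_i$. This forces
$$p=3,\quad m=2,\quad n=2P+b,\quad 0<b<P,\quad 3\nmid b,\quad M=J_{P-b}\oplus J_{q-b}. \tag{13}$$
Thus (2) is proved in all other cases, including $m=1$.

**Step 5: excluding (13).** Write $f_m=f_m^1$. Newton's identity gives $\psi^3(Y)\equiv[Y]^3\pmod3$. Applied to $V$ and $\Pi\boxtimes V$, this shows that $f_2(V)\equiv-f_1(V)\pmod 3$. Using the established case $m=1$,
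$$f_2(n)\equiv-f_1(n)\equiv-\delta f_2(P-b)\equiv\delta f_1(P-b)\pmod3.$$
So $\Delta_q(n)\in3R_q$. If (13) held, then (10) and (11) would give
$$\tfrac13\,\delta\,\Delta_q(n)=J_{P-b}+J_{q-b}-J_{P+b}+(\text{an induced element}).$$

The left side restricts to zero by Step 1, and induced elements restrict to multiples of $3$. By (5), the block of size $\lceil(q-b)/3\rceil$ occurs in $\operatorname{Res}J_{q-b}$ with multiplicity $1$ or $2$. It is too large to occur in $\operatorname{Res}J_{P\pm b}$. This is a contradiction, and Theorem A follows. ∎

## 7. The character formula and applications

### Characters of the Green ring

We use the classical presentation of $R_{p^e}$ due to Green and Almkvist–Fossum [AF]. Let $U_c$ be the polynomial with $U_c(z+z^{-1})=(z^c-z^{-c})/(z-z^{-1})$. The ring is generated by $\chi_i=J_{p^i+1}-J_{p^i-1}$ for $0\le i<e$, with defining relations
$$(\chi_i-2J_{p^i}+2J_{p^i-1})\,U_p(\chi_i)=0.$$
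For $P=p^i$ one has
$$J_{aP+b}=U_{a+1}(\chi_i)J_b+U_a(\chi_i)J_{P-b}. \tag{14}$$
It follows inductively that the ring homomorphisms $R_{p^e}\to\mathbb C$ are exactly the $\varphi_\xi$, and that
$$\varphi_\xi(\chi_i)=\xi_i+\xi_i^{-1},\qquad\varphi_\xi(J_{p^{i+1}}-J_{p^{i+1}-1})=\xi_i^p. \tag{15}$$

Consider the form $(M,M')=\dim\operatorname{Hom}_{C_{p^e}}(M,M')$. Since $(J_i,J_j)=\min(i,j)$, the elements $v_j=J_j-J_{j-1}$ are orthonormal, and $(M,v_j)$ counts the blocks of $M$ of size at least $j$.

All modules are self-dual, so multiplication operators are self-adjoint. The vectors $\sum_jw_j(\xi)v_j$, which represent the distinct characters $\varphi_\xi$, therefore form an orthogonal basis. Their squared lengths are $c_\xi^{-1}$. Hence, for any module $M$,
$$\#\{\text{blocks of $M$ of size}\ge j\}=\sum_\xi c_\xi w_j(\xi)\varphi_\xi(M). \tag{16}$$

### Adams operations of degree prime to $p$

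The next lemma is known (Benson, Bryant, Kouwenhoven; see [BJ1]). We include a short proof.

**Lemma 8.** *Let $p\nmid r$. Then $\psi^r$ is a ring homomorphism, $\psi^{rj}=\psi^r\psi^j$ for all $j$, and $\varphi_\xi\psi^r(\chi_i)=\xi_i^r+\xi_i^{-r}$.*

*Proof.* Decompose $V^{\otimes r}$ into eigenspaces for an $r$-cycle, and lift the eigenvalues $z$ to $\mathbb C$. Then
$$\psi^r(V)=\sum_zz\,[(V^{\otimes r})_z], \tag{17}$$
because both sides are virtual tilting $GL(V)$-modules with the same character. Formula (17) is multiplicative. It also shows that $\psi^r\psi^j(V)$ and $\psi^{rj}(V)$ are virtual tilting modules with the same character, so they are equal.

Let $P=p^i$. We claim that
$$\sum_j[\Lambda^jJ_{P+1}]t^j=(1+\chi_it+t^2)\sum_j[\Lambda^jJ_{P-1}]t^j.$$
This holds after applying $\Phi$, by Proposition 7 and $\Phi J_{P+1}=L_2\oplus J_{P-1}$. Both sides involve only blocks of size at most $2P$. On the left this is because $u^P$ is a transvection, and on the right it follows from (14). By (9), $\Phi$ is injective on the span of these blocks. This proves the claim, which gives the last assertion. ∎

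### Proof of Theorem B

Let $\pi_j:\mathbb Q[\mathbb C^\times]\to\mathbb C$ be the power sum $\langle z\rangle\mapsto z^j$. Let $p\nmid r$. By Lemma 8, (14) and (15),
$$\pi_rN(n)=\varphi_\xi\psi^r(J_n),\qquad\varphi_\xi\psi^r(\delta)=\xi_i^{pr}.$$
Also $\pi_r\operatorname{Root}=0$, and $\pi_{pj}\operatorname{Root}=p\pi_j$ for all $j$.

Apply $\varphi_\xi\psi^r$ to (2) and compare with (3). Induction on $n$ gives, for all $s,j\ge1$,
$$\pi_{rp^{s-1}}G_m(n)=\varphi_\xi\psi^rf_m^s(n),\qquad \pi_jE(n)=\varphi_\xi\psi^j(J_n). \tag{18}$$
Power sums separate the elements of $\mathbb Q[\mathbb C^\times]$. So $E(n)$ is the multiset of inverse roots of $\sum_j\varphi_\xi(\Lambda^jJ_n)(-t)^j$, a polynomial of degree $n$. By (3), its members are roots of unity. This proves part 1.

For part 2 we use standard facts on tilting modules [J, Chapter E]. They are closed under tensor products and under restriction to Levi subgroups. The characters of the indecomposable ones form a basis of the character ring $\mathbb Z[X]^W$. For our groups and odd $p$, the exterior powers of the natural module are tilting.

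Consequently $\operatorname{ch}T\mapsto\varphi_\xi(T|_{\langle u\rangle})$ defines a ring homomorphism $\mathbb Z[X]^W\to\mathbb C$. Every such homomorphism is evaluation at a unique semisimple class $g_\xi$ of $G(\mathbb C)$. Evaluating on exterior powers and using part 1 identifies the eigenvalues of $g_\xi$. Formula (4) now follows from (16).

Eigenvalues determine a semisimple class, except in $SO_d$ with $d$ even, where they determine its $O_d$-class. If $u$ has an odd block, it is centralized by an element of $O_d\setminus SO_d$. The homomorphism above is then invariant under the graph automorphism, so the class of $g_\xi$ is $O_d$-stable and hence determined. If all blocks are even, restrict $T$ to a Levi subgroup $GL_{d/2}$ containing $u$. ∎

### Symmetric powers and a Molien formula

**Corollary C.** *Let $\xi\in\Xi_e$ and $p^i\le n\le q=p^{i+1}\le p^e$. Put $h=\min(q,p^\nu)$, where $\nu$ is the number of initial terms of $\xi$ equal to $1$. Then*
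$$\sum_r\varphi_\xi(S^rJ_n)t^r=H_\xi(n,t):=\frac{\prod_{z\in E(q-n)}(1-\xi_i^pzt)}{(1-t^{q/h})^h}.$$
*With (16), this decomposes all symmetric powers. In particular, for $V=\bigoplus_jJ_{n_j}$, the Hilbert series of $k[V]^{C_{p^e}}$ is*
$$\sum_{\xi\in\Xi_e}c_\xi\prod_jH_\xi(n_j,t).$$

*Proof.* For $q/p\le n\le q$, Symonds [Sy] proves two statements modulo induced modules: $S^rJ_n$ depends only on $r$ modulo $q$, and $S^rJ_n\cong\Omega^{-r}\Lambda^rJ_{q-n}$ for $r<q$. Hence
$$\sum_r[S^rJ_n]t^r=\Big(\sum_r[S^rJ_q]t^r\Big)\Big(\sum_r[\Lambda^rJ_{q-n}](-\delta t)^r\Big)$$
modulo induced elements. By (5), Lemma 1 and induction on $q$, this identity holds exactly; compare [BJ2].

On a permutation module, $\varphi_\xi$ counts the basis elements fixed by $u^{p^\nu}$. Counting fixed monomials shows that the first factor maps to $(1-t^{q/h})^{-h}$. Theorem B evaluates the second factor. The Hilbert series is the case $j=1$ of (16). ∎

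### Irreducible representations

The modules singled out by Testerman and Zalesski have weight multiplicities one, apart from the zero weight. In type $A$ we can treat all tensor products of restricted modules with one-dimensional weight spaces, including those that are not tilting.

**Corollary D.** *The formulas above determine the Jordan form of every unipotent element on any tensor product of Frobenius twists of:*

* *irreducible Weyl modules, for $SL_d$, $Sp_d$ and $SO_d$;*
* *restricted irreducible modules with one-dimensional weight spaces, for $SL_d$.*

*Proof.* Frobenius twists preserve Jordan forms, and each $\varphi_\xi$ is multiplicative. So it suffices to treat one factor. Irreducible Weyl modules are tilting, and Theorem B applies.

By Seitz [Se, 6.1] and Zalesski–Suprunenko, the modules of the second kind are the exterior powers and the truncated symmetric powers $S^r_{\rm tr}$ of the natural module. The algebra $S_{\rm tr}$ takes direct sums to tensor products, so it suffices to prove
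$$\sum_r\varphi_\xi(S^r_{\rm tr}J_n)t^r=\prod_{z\in E'(n)}(1-zt),\qquad E'(n)=-N(n)+\tfrac1p\operatorname{Root}\big(G_{p-1}(n)+N(n)^{(p)}\big). \tag{19}$$

We have $A^r(\Pi\boxtimes V)=\Pi^r\boxtimes S^r_{\rm tr}V$. The algebra $A(\Pi\boxtimes V)$ is obtained from the $C_p\times C_q$-module $\Lambda(J_{p-1}\boxtimes V)$ by semisimplifying the first factor. Indeed, the result is a tensor power of $A(\Pi)$, so it is generated in degree one and has no other primitives.

Formula (17) and the rule $\psi^{rj}=\psi^r\psi^j$ hold for any finite group, so they pass to $\Pi\boxtimes V$. Specialize $\Pi\mapsto-1$. For $p\nmid r$ and $s\ge1$, Lemma 3 gives
$$\psi^r(\Pi\boxtimes V)\mapsto-\psi^r(V),\qquad\psi^{rp^s}(\Pi\boxtimes V)\mapsto\psi^rf_{p-1}^s(V).$$
By (18), for $V=J_n$ the images of these under $\varphi_\xi$ are the power sums of $E'(n)$. This proves (19). ∎
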